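# Distance Sidon sets in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemen, Führer and Roche-Newton proved that any $n$ points in the plane contain $\gg n^{1/3}$ points with all distances distinct. We extend this theorem to $\mathbb R^d$, improving the best known exponent for every $d\ge3$: from $1/6$ to $1/5$ in $\mathbb R^3$, and by a factor tending to $2$ as $d\to\infty$. For arbitrary sets of lattice points of diameter $\exp(n^{o(1)})$ we obtain exponent at least $1/(d+3)-o(1)$, against the upper bound $1/d$. For the grid $[N]^d$ we raise the lower bound from $N^{2/3+o(1)}$ to $N^{d/(d+1)}$. The planar exponent itself is not improved.

## 1. Introduction

A set in $\mathbb R^d$ is *distance Sidon* if distinct pairs of its points determine distinct distances. Let $f(P)$ be the largest size of a distance Sidon subset of $P$. Let $h_d(n)$ be the minimum of $f(P)$ over all $n$-point sets $P\subset\mathbb R^d$. Implied constants may depend on the dimension.

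### Previous results

**The plane.** Clemen, Führer and Roche-Newton [3] proved $h_2(n)\gg n^{1/3}$, removing a logarithmic factor from a bound of Charalambides [2]. Lee, Pohoata and Zhu [10] proved $h_2(n)\ll n^{1/2-\delta}$ for some $\delta>0$.

**Higher dimensions.** For $d\ge3$, the best lower bound I know of is due to Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky [4]. Up to a power of $\log n$, it is
$$h_d(n)\gg n^{1/(3d-3)}.$$
The grid $[N]^d$ determines at most $dN^2$ distances, so $f([N]^d)\ll N$ and $h_d(n)\ll n^{1/d}$.

**Grids.** Estimating $f([N]^d)$ is a problem of Erdős and Guy [5]. Lefmann and Thiele [11] proved $f([N]^2)\gg N^{2/3}$, and $f([N]^d)\gg N^{2/3}(\log N)^{1/3}$ for $d\ge3$.

**Distinct distances.** Tidor, Yu and Zakharov [14] (for $d=3$) and OpenAI [12] (for $d\ge3$) recently obtained the sharp exponent $2/d$ in the distinct distances problem. That problem allows one to discard a constant fraction of all pairs, which is not possible when selecting a Sidon subset. I know of no bound on $h_d$ derived from these works, and they are not used here.

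### New results

For $d\ge2$ put
$$a_d=\frac{3(d+1)}2-g_d,\qquad g_d=\begin{cases}\dfrac{9}{2(d+1)}&d\text{ even},\\[2mm] \dfrac{9(d-1)}{2d^2}&d\text{ odd}.\end{cases}$$

**Theorem 1.** *For every $d\ge2$, every set of $n$ points in $\mathbb R^d$ contains a distance Sidon subset of size $\gg n^{1/a_d}$.*

| $d$ | 2 | 3 | 4 | 5 | 6 | $d\to\infty$ |
|---|---|---|---|---|---|---|
| previous exponent | 1/3 | 1/6 | 1/9 | 1/12 | 1/15 | $\sim 1/(3d)$ |
| Theorem 1 | 1/3 | 1/5 | 5/33 | 25/207 | 7/69 | $\sim 2/(3d)$ |

In the grid, two random pairs have the same length with probability $\gg n^{-2/d}$. So $2/(3d)$ is the natural limit of random selection. The next two theorems pass this limit by an algebraic construction.

**Theorem 2.** *Let $k\ge0$ and $M\ge3$. Let $P\subset\mathbb R^{2k+1}$ be a set of $n$ points whose squared distances are all integers not exceeding $M$. Then*
$$f(P)\gg\left(\frac{n}{(\log M)^k}\right)^{1/(2k+3)}.$$

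In particular, every $n$-point subset of $\mathbb Z^d$ of diameter $\exp(n^{o(1)})$ has $f(P)\ge n^{1/(d+2)-o(1)}$ if $d$ is odd, and $f(P)\ge n^{1/(d+3)-o(1)}$ if $d$ is even. The grid belongs to this class, so the optimal exponent for the class is $1/(d+O(1))$.

**Theorem 3.**

(a) *For every $d\ge2$, $\ f([N]^d)\ge(\tfrac12-o(1))\,N^{d/(d+1)}$.*

(b) *For odd $d\ge5$, $\ f([N]^d)\gg N^{1-1/(2d-3)}/\log N$.*

**What is not proved.** The case $d=2$ of Theorem 1 is the theorem of [3], which I use as the base of an induction. I could not improve it. Any improvement would also have to beat $N^{2/3}$ for the planar grid, where Theorem 3(a) gives the same order as random selection. Theorems 1 and 3(a) are power improvements for every $d\ge3$.

### Tools

We use the following known results.

* **(T1)** [3] $h_2(n)\gg n^{1/3}$.
* **(T2)** (Guth and Katz [8]) Given $n$ points in $\mathbb R^d$ and an integer $D\ge1$, there is a nonzero polynomial $g$ of degree at most $D$ such that each connected component of $\{g\ne0\}$ contains $O(n/D^d)$ of the points.
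* **(T3)** (Warren [15]) If $g$ is a real polynomial in $m$ variables of degree at most $D$, where $D\ge1$, then $\{g\neq0\}$ has $O_m(D^m)$ connected components.
* **(T4)** (Komlós, Sulyok and Szemerédi [9]) Every set of $m$ integers has a subset of size $\gg m^{1/2}$ in which all nonzero differences are distinct.

We also use the prime number theorem, including for the class $1\bmod4$, and textbook facts on quadratic forms over finite fields.

## 2. A criterion for large Sidon subsets

Let $\Sigma(P)$ be the set of spheres of positive radius that are centred at a point of $P$ and pass through a point of $P$.

The following proposition is used for both Theorem 1 and Theorem 2. Its double count adapts the distinct distances argument of Solymosi and Vu [13]. As in [3], pairs responsible for too many repetitions are forbidden outright. This removes the need for any bound on the number of points on a sphere.

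**Proposition 4.** *Let $d\ge2$, $j\in\{1,2\}$, $A\ge1$ and $1\le s\le B$. Let $P\subset\mathbb R^d$ have $n\ge1$ points, with at most $An/B^j$ on any flat of codimension $j$. Suppose there is a random family of disjoint subsets of $P$, called cells, such that:*

1. *every cell has at most $AB$ points;*
2. *every point of $P$ lies in a cell with probability at least $1/2$;*
3. *for every $\sigma\in\Sigma(P)$, the expected number of cells meeting $\sigma$ is at most $A\left(|\sigma\cap P|/B+n/s^3\right)$.*

*Then $f(P)\gg_A s$.*

*Proof.* Constants in this proof depend only on $A$. Put $\tau=n/s^3$. For $\sigma\in\Sigma(P)$, let $m_\sigma=|\sigma\cap P|$, let $c_\sigma$ be the number of cells meeting $\sigma$, and let
$$\pi_\sigma=\sum_{\text{cells }C}|C\cap\sigma|^{j+1}.$$
Note that $\sum_\sigma m_\sigma\le n^2$.

**Step 1: a double count.** There are at most $n(AB)^j$ ordered $(j+1)$-tuples of distinct points lying in a common cell. If such a tuple lies on a sphere, then it is affinely independent, because $j\le2$. The centres of the spheres through it then form a flat of codimension $j$. Hence each tuple lies on at most $An/B^j$ spheres of $\Sigma(P)$.

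Every integer $y\ge0$ satisfies $y^{j+1}\le5\big(y+y(y-1)\cdots(y-j)\big)$. So, for every outcome of the random family,
$$\sum_\sigma\pi_\sigma\le5\left(n^2+n(AB)^j\cdot\frac{An}{B^j}\right)\ll n^2.$$
On the other hand, condition 2 and Hölder's inequality give
$$\frac{m_\sigma}2\le\mathbb E\sum_C|C\cap\sigma|\le(\mathbb E c_\sigma)^{j/(j+1)}(\mathbb E\pi_\sigma)^{1/(j+1)}.$$
Combining these with condition 3,
$$\sum_\sigma\frac{m_\sigma^{j+1}}{(m_\sigma/B+\tau)^j}\ll n^2.\tag{1}$$

Call $\sigma$ *heavy* if $m_\sigma>B\tau$, and *light* otherwise. A heavy sphere contributes at least $m_\sigma(B/2)^j$ to (1). Since $B^j\ge s$,
$$\sum_{\sigma\text{ heavy}}m_\sigma\ll n^2/s.\tag{2}$$
For the light spheres, (1) gives $\sum m_\sigma^{j+1}\ll n^2\tau^j$. Since $m^2\le\tau m+m^{j+1}/\tau^{j-1}$ for all $m\ge0$,
$$\sum_{\sigma\text{ light}}m_\sigma^2\ll\tau n^2=n^3/s^3.\tag{3}$$

**Step 2: deletion.** Call an ordered pair $(p,a)$ of distinct points heavy or light according to the sphere centred at $p$ through $a$. A subset of $P$ is distance Sidon if it contains none of the following configurations of distinct points.

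* A heavy pair. By (2), there are $O(n^2/s)$ of these.
* A triple $(p,a,b)$ with $|p-a|=|p-b|$ and $(p,a)$ light. By (3), there are $O(n^3/s^3)$ of these.
* A quadruple $(p,a,p',a')$ with $|p-a|=|p'-a'|$ and both $(p,a)$ and $(p',a')$ light.

To count the quadruples, let $m_{p,t}$ be the number of light pairs $(p,a)$ with $|p-a|=t$. By Cauchy–Schwarz and (3), their number is at most
$$\sum_t\Big(\sum_p m_{p,t}\Big)^2\le n\sum_{p,t}m_{p,t}^2\ll n^4/s^3.$$

Some flat of codimension $j$ contains a point of $P$, so $s\le B^j\le An$. For a small constant $\delta\le1/A$, we may therefore keep each point independently with probability $\delta s/n$. Delete one point from each surviving configuration. The expected number of remaining points is at least
$$\delta s-O(\delta^2s+\delta^3+\delta^4s).$$
This is at least $\delta s/2$ when $\delta$ is small enough. ∎

## 3. Arbitrary point sets: proof of Theorem 1

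We induct on $d$. Since $a_2=3$, the case $d=2$ is (T1).

Let $d\ge3$. Put $j=2$ if $d$ is even and $j=1$ if $d$ is odd. The definition of $g_d$ gives $(d-1+j)g_d=(d-1)g_{d-j}$, which is equivalent to
$$(d-1+j)\,a_d=3dj+(d-1)\,a_{d-j}.\tag{4}$$
Let $|P|=n$, which we may assume is large. Define
$$s=n^{1/a_d},\qquad B=s^{(3d-a_d)/(d-1)},\qquad r=n/B=s^{d(a_d-3)/(d-1)}.$$
From (4) and $3\le a_d\le3(d+1)/2$ we obtain
$$B\ge s^{3/2},\qquad r\ge1,\qquad r^{1-1/d}=n/s^3,\qquad n/B^j=s^{a_{d-j}}.\tag{5}$$

If a flat of codimension $j$ contains at least $n/B^j$ points of $P$, then induction gives $f(P)\gg s$. Assume there is no such flat. We construct cells for Proposition 4 by partitioning a perturbed copy of $P$, a device used in [1].

**Perturbation.** Choose $\eta>0$ so that, for every $\sigma\in\Sigma(P)$, every point of $P\setminus\sigma$ is at distance more than $3\eta$ from $\sigma$. In particular, all radii exceed $3\eta$.

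Move each $a\in P$ by less than $\eta$ to a point $a^*$, so that all coordinates of all the new points are algebraically independent. Let $D=\lceil r^{1/d}\rceil$. No nonzero polynomial of degree at most $D$ vanishes at $\binom{D+d}{d}$ of the new points. Indeed, the corresponding interpolation determinant is a nonzero integer polynomial in their coordinates.

**The cells.** Apply (T2) to the new points to get a polynomial $g$. Its zero set contains $O(r)=O(n/B)$ of them, which is at most $n/4$ for large $n$. By (T2) and (T3), the set $\{g\ne0\}$ has $O(r)$ components, each containing $O(B)$ new points.

Discard the components containing fewer than $cB$ new points. For a small constant $c>0$, this loses at most $n/4$ more points. Each remaining component $\Omega$ defines a cell $\{a\in P:a^*\in\Omega\}$. These cells partition a set $P'\subset P$ with $|P'|\ge n/2$.

**Cells meeting a sphere.** Let $\sigma\in\Sigma(P')$ have radius $R$. At most $|\sigma\cap P'|/(cB)$ cells are contained in $\sigma$.

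Suppose a cell contains both a point $a\in\sigma$ and a point $b\notin\sigma$. Then $a^*$ lies between the two concentric spheres of radii $R\pm2\eta$, and $b^*$ does not. The connected set $\Omega$ must therefore meet one of those two spheres.

Any sphere meets only $O(D^{d-1})$ components of $\{g\ne0\}$. To see this, parametrize the sphere minus one point by inverse stereographic projection $\psi:\mathbb R^{d-1}\to\mathbb R^d$. Then apply (T3) to $(1+|y|^2)^Dg(\psi(y))$, a polynomial of degree at most $2D$.

By (5), $D^{d-1}\ll n/s^3$. So the number of cells meeting $\sigma$ is
$$O\big(|\sigma\cap P'|/B+n/s^3\big).$$
Proposition 4 now applies to $P'$, with this deterministic family of cells and $A=O(1)$. It gives $f(P)\ge f(P')\gg s$. ∎

## 4. Integer squared distances: proof of Theorem 2

We reduce $P$ modulo a random prime. If the residue classes are large, they serve as cells in Proposition 4. If they are small, the next lemma finds a large subset on which distances modulo the prime behave like distances on a line.

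**Lemma 5.** *Let $q$ be an odd prime, let $k\ge1$, and let $F$ be a nondegenerate quadratic form on $V=\mathbb F_q^{2k+1}$. Let $Y$ be a nonempty finite set and $\varphi:Y\to V$ a map whose fibres have size at most $B$. Suppose that $F(\varphi(a)-\varphi(b))=0$ for at most $I$ ordered pairs of distinct $a,b\in Y$.*

*Then there are a subset $Z\subset Y$, an injection $x:Z\to\mathbb F_q$ and $c\in\mathbb F_q^\times$ such that*
$$|Z|\ge\frac{|Y|^2}{B|Y|q^k+I}$$
*and*
$$F(\varphi(a)-\varphi(b))=c\,(x(a)-x(b))^2\qquad\text{for all }a,b\in Z.$$

*Proof.* The maximal totally isotropic subspaces of $V$ have dimension $k$. Choose one, $W$, uniformly at random. There are $q^{2k}-1$ nonzero isotropic vectors, and by Witt's theorem the orthogonal group acts transitively on them. So each lies in $W$ with probability
$$\frac{q^k-1}{q^{2k}-1}<q^{-k}.$$
A non-isotropic vector never lies in $W$.

We can therefore fix $W$ so that $\varphi(a)-\varphi(b)\in W$ for at most $B|Y|+Iq^{-k}$ pairs $(a,b)\in Y^2$. By Cauchy–Schwarz, $\varphi(Y)$ meets at least $|Y|^2/(B|Y|+Iq^{-k})$ cosets of $W$.

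The space $W^\perp\supset W$ has dimension $k+1$, so it has $q^k$ cosets. One of them contains at least a $q^{-k}$ fraction of the occupied cosets of $W$. Form $Z$ by taking one element of $Y$ from each of these occupied cosets.

The form induced on the one-dimensional space $W^\perp/W$ is nondegenerate. Hence $F=c\,\ell^2$ on $W^\perp$, where $c\ne0$ and $\ell$ is a linear form with kernel $W$. Fix $a_0\in Z$ and put $x(a)=\ell(\varphi(a)-\varphi(a_0))$. ∎

*Proof of Theorem 2.* We induct on $k$. The case $k=0$ follows from (T1).

Let $k\ge1$. Put $L=\log M$ and define $s$ by
$$n=s^{2k+3}L^k.$$
We may assume that $s$ is large. If a flat of codimension $2$ contains at least $n/s^2=s^{2k+1}L^k$ points of $P$, then induction gives $f(P)\gg s$. Assume there is no such flat.

**A random prime.** Put $Q=s^2L$, and let $q$ be a uniformly random prime in $(Q,2Q]$. There are $\gg Q/\log Q$ such primes. A nonzero integer $z$ with $|z|\le M$ is divisible by at most $L/\log Q$ of them. As in Gallagher's larger sieve [7], it follows that
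$$\Pr(q\mid z)\ll s^{-2}\qquad(0<|z|\le M).\tag{6}$$

**Reduction modulo $q$.** Translate so that $0\in P$, and let $\Lambda$ be the additive group generated by $P$. For $a,b\in P$, both $|a|^2$ and $2a\cdot b$ are integers. Hence $|v|^2\in\mathbb Z$ for all $v\in\Lambda$. So $\Lambda$ is discrete, and it is a lattice of rank at most $2k+1$.

The squared norm induces a quadratic form on $\Lambda/q\Lambda$. Factor out its radical, and add a nondegenerate orthogonal summand to reach dimension $2k+1$. This gives a nondegenerate form $F_q$ on $\mathbb F_q^{2k+1}$ and a map $\varphi_q:P\to\mathbb F_q^{2k+1}$ with
$$F_q(\varphi_q(a)-\varphi_q(b))\equiv|a-b|^2\pmod q.\tag{7}$$
Call the fibres of $\varphi_q$ the *$q$-classes*.

**Peeling.** Starting from $P$, repeat the following step for as long as possible. Delete a point $a$ if, for at least half of the primes $q\in(Q,2Q]$, the $q$-class of $a$ contains fewer than $s$ points of the current set. Let $P'$ be the set that remains. It does not depend on the random prime.

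**Case 1: $|P'|\ge n/2$.** Whenever a $q$-class contains at least $s$ points of $P'$, split those points into cells of sizes between $s$ and $4s$. Because the peeling has stopped, each point of $P'$ lies in a cell with probability at least $1/2$.

Let $\sigma\in\Sigma(P')$ have centre $p$ and squared radius $R$. By (7), every point $b$ of a cell meeting $\sigma$ satisfies $|p-b|^2\equiv R\pmod q$. By (6), the expected number of such points is at most $|\sigma\cap P'|+O(n/s^2)$. Each cell has at least $s$ points, so the expected number of cells meeting $\sigma$ is at most
$$|\sigma\cap P'|/s+O(n/s^3).$$
Proposition 4, applied to $P'$ with $j=2$ and $B=s$, gives $f(P)\gg s$.

**Case 2: $|P'|<n/2$.** Let $Y_q$ be the set of deleted points whose $q$-class contained fewer than $s$ points of the current set at the moment of deletion. Then $\mathbb E|Y_q|\ge n/4$, so $|Y_q|\ge n/8$ with probability at least $1/8$. Each $q$-class contains fewer than $s$ points of $Y_q$, as one sees by considering the first of them to be deleted.

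Let $I_q$ be the number of ordered pairs of distinct $a,b\in P$ with $q$ dividing $|a-b|^2$. By (6), $\mathbb EI_q\ll n^2/s^2$. By Markov's inequality, we can fix a prime $q$ with
$$|Y_q|\ge n/8\qquad\text{and}\qquad I_q\ll n^2/s^2.$$
We also have
$$s|Y_q|q^k\le 2^k\,n\,s^{2k+1}L^k=2^kn^2/s^2.$$
Lemma 5 therefore gives $Z\subset P$ with $|Z|\gg s^2$, an injection $x:Z\to\{0,\dots,q-1\}$ and $c\not\equiv0\pmod q$ such that
$$|a-b|^2\equiv c\,(x(a)-x(b))^2\pmod q\qquad(a,b\in Z).$$

After discarding at most half of $Z$, we may assume that $|x(a)-x(b)|<q/2$ for all $a,b\in Z$. By (T4), there is $S\subset Z$ with $|S|\gg s$ on which the nonzero differences $x(a)-x(b)$ are all distinct.

Suppose $|a-b|=|a'-b'|>0$ with $a,b,a',b'\in S$. Then
$$x(a)-x(b)\equiv\pm\big(x(a')-x(b')\big)\pmod q.$$
Both sides have absolute value less than $q/2$, so they are equal. Hence $\{a,b\}=\{a',b'\}$, and $S$ is distance Sidon. ∎

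## 5. The grid: proof of Theorem 3

Both constructions encode the parabola $i\mapsto(i,i^2)$, as in the Sidon sets of Erdős and Turán [6].

### Part (a)

Let $p>2d$ be prime. Choose an integer $b$ with $p^{1/d}\le b<p^{1/d}+2d$ such that the vector
$$w=(1,b,\dots,b^{d-1})$$
satisfies $p\nmid|w|^2$. This is possible because $1+X^2+\dots+X^{2d-2}$ has at most $2d-2$ roots modulo $p$.

Let $\Lambda=\mathbb Zw+p\mathbb Z^d$. For $v=\lambda w+pu\in\Lambda$, expanding both sides gives
$$|w|^2|v|^2\equiv(v\cdot w)^2\pmod{p^2}.\tag{8}$$

We claim that every residue $x$ modulo $p^2$ equals $v\cdot w$ for some $v\in\Lambda\cap[0,pb)^d$. Since $p\nmid|w|^2$, there is $v'\in\Lambda\cap[0,p)^d$ with $v'\cdot w\equiv x\pmod p$. Write
$$x-v'\cdot w\equiv py\pmod{p^2},\qquad 0\le y<p\le b^d.$$
The base-$b$ digits of $y$ form a vector $u\in[0,b)^d$ with $u\cdot w=y$. Then $v=v'+pu$ proves the claim.

For each integer $0\le i<p/2$, put $x_i=i+pi^2$ and choose $v_i\in\Lambda\cap[0,pb)^d$ with $v_i\cdot w\equiv x_i\pmod{p^2}$. These $(p+1)/2$ points are distinct.

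Suppose that $|v_i-v_{i'}|=|v_l-v_{l'}|$, where $i>i'$ and $l>l'$. By (8),
$$(x_i-x_{i'})^2\equiv(x_l-x_{l'})^2\pmod{p^2}.$$
The sum $(x_i-x_{i'})+(x_l-x_{l'})$ is congruent modulo $p$ to $(i-i')+(l-l')\in(0,p)$, so it is a unit. Therefore
$$(i-i')+p(i^2-i'^2)\equiv(l-l')+p(l^2-l'^2)\pmod{p^2}.$$
Reducing modulo $p$ gives $i-i'=l-l'$. Cancelling this common difference gives $i+i'\equiv l+l'\pmod p$. Both sums lie in $(0,p)$, so $(i,i')=(l,l')$.

Thus $f([pb]^d)\ge(p+1)/2$, where $pb=(1+o(1))p^{(d+1)/d}$. The prime number theorem completes the proof. ∎

### Part (b)

Write $d=2k+3$ with $k\ge1$. For large $Q$, put
$$T=\lceil Q^{(k+1)/(2k+1)}\rceil,\qquad Y=[T]^{2k+1}.$$
Then $|Y|\ge Q^{k+1}$ and $T<Q$.

Every nonzero squared distance in $Y$ is less than $Q^2$, so it has at most one prime factor exceeding $Q$. By averaging, there is a prime $q\equiv1\pmod4$ in $(Q,2Q]$ that divides $|a-b|^2$ for only $O(|Y|^2\log Q/Q)$ pairs of distinct $a,b\in Y$.

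Reduction modulo $q$ is injective on $Y$. Lemma 5 with $B=1$ gives $Z\subset Y$ with $|Z|\gg Q/\log Q$, an injection $x:Z\to\mathbb F_q$ and $c\ne0$ such that $|a-b|^2\equiv c(x(a)-x(b))^2\pmod q$ on $Z$.

By averaging over $y\in\mathbb F_q$, we can choose $y$ so that
$$J=\{i\in\mathbb Z:\ 0<i<q/4,\ i^2+y\in x(Z)\}$$
has size $\gg Q/\log Q$. For $i\in J$, let $v_i\in Z$ satisfy $x(v_i)=i^2+y$.

Append a zero coordinate and regard $v_i$ as a vector of $k+1$ Gaussian integers. Let $\gamma$ be a Gaussian integer of norm $q$, and define
$$z_i=(i,\gamma v_i)\in\mathbb Z\times\mathbb Z^{2k+2}=\mathbb Z^d.$$
Then
$$|z_i-z_{i'}|^2=(i-i')^2+q\,|v_i-v_{i'}|^2.$$

Suppose that $|z_i-z_{i'}|=|z_l-z_{l'}|$, where $i>i'$ and $l>l'$. Reducing modulo $q$ gives $i-i'=l-l'$, since both lie in $(0,q/4)$. Hence $|v_i-v_{i'}|=|v_l-v_{l'}|$, and so
$$(i^2-i'^2)^2\equiv(l^2-l'^2)^2\pmod q.$$
Cancelling $(i-i')^2$ gives $i+i'\equiv\pm(l+l')\pmod q$. Both sums lie in $(0,q/2)$, so they are equal, and $(i,i')=(l,l')$.

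The points $z_i$ therefore form a distance Sidon set of size $\gg Q/\log Q$. They lie in a cube of side
$$O(Q+Q^{1/2}T)=O\big(Q^{(2d-3)/(2d-4)}\big).$$
Taking $Q$ to be a small constant multiple of $N^{(2d-4)/(2d-3)}$ proves (b). ∎
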